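\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Veto Hierarchies and Full Implementation\\ with Costly Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study full implementation when agents must pay to learn their information and the planner can verify nothing. In finite quasi-linear environments, a social choice function is virtually implementable with all agents learning if and only if it is incentive compatible and measurable with respect to explicit partitions that depend on the learning costs. The condition is the same for Bayesian Nash equilibrium and for iterated strict dominance. It extends the Abreu--Matsushima theorem to costly information. The mechanism places agents in a confidential hierarchy, where each can veto the use of her subordinates' reports and bets on those she lets through. When agents can learn a common state, we close the gap between the possibility and impossibility results of Pei and Strulovici: one agent's cost must lie below an explicit threshold, and the other costs are then irrelevant. With independent private values, efficient learning and allocation are always virtually implementable.
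\end{abstract}

\section{Introduction}

Many collective decisions rest on information that nobody has at the outset. Investigators must examine evidence before a verdict, and firms must appraise a joint project before they know what it is worth. The planner typically sees neither whether this work was done nor whether its conclusions were right. She can only compare the agents' reports with one another. Such comparisons can support an equilibrium in which everyone learns, but they tend also to support one in which nobody does.

When information is free, the problem of unwanted equilibria has a well-known solution. \citet{AM92a,AM92b} show that incentive compatibility and a measurability condition characterize the social choice functions that can be virtually implemented, even under iterated elimination of strictly dominated strategies (IESDS). Their mechanism starts from a choice that each agent makes for herself and that is carried out with a very small probability. This step fails once learning has a fixed cost, because an agent will not pay to inform a choice that almost never matters.

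Which social choice functions can be fully implemented when information is costly? \citet{PS25} take up this question for two agents who can each learn the state. They prove that no nonconstant function is virtually implementable if preferences are state independent or if costs are large enough. They also obtain a positive result when the function and one agent's preferences satisfy a strict form of cyclical monotonicity. To our knowledge, the cases in between have remained open, and no counterpart of the Abreu--Matsushima characterization has been available.

We provide such a characterization. Our model has finitely many agents, signals and alternatives, an arbitrary common prior, interdependent values, and transfers. Each agent covertly decides whether to pay for her signal. We build on an idea of \citet{ILZ26}: an agent whose effort has been secured can serve as the monitor of the next agent, and rare confidential assignments allow this monitoring to take place without disturbing the outcome. Their chain begins with a signal that the principal observes. Our planner observes none, so the chain has to begin with an agent who wants information for her own sake.

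We first identify the information that a planner can reach. An agent can be made to learn if some menu of decisions and prices makes her signal worth more than its cost. Once she has learned, she reveals the part of her signal that affects her preferences. This enlarges the set of menus that can be offered to others, and the process repeats. It ends with a partition of each agent's signals. Every mechanism has an equilibrium that reveals nothing finer.

We then show that, apart from incentive compatibility, these partitions are the only obstacle (Proposition~\ref{p:main}). The difficulty is that rare assignments secure only rare monitors, whereas the agents who determine the outcome must also learn. If signals are independent, bets on a monitor's report give them no reason to do so. Their only reason is their influence on the decision, which may be worthless unless the others learn too. We resolve this coordination problem with a \emph{veto hierarchy}. An agent who doubts her subordinates may take the decision into her own hands, and she therefore learns whatever she believes about them. Her doubts are then removed one confidential assignment at a time, until she never uses the veto.

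Finally, we apply the characterization. In the model of \citet{PS25}, a nonconstant function is virtually implementable if and only if some agent's cost is below an explicit threshold and the function is constant across states in which all preferences coincide (Proposition~\ref{p:common}). This result holds within their own class of mechanisms. For generic correlated signals, either every function is virtually implementable or only the constant ones are. With independent private values, the first best of \citet{BV02} can always be approached in a dominance-solvable mechanism.

\paragraph{Related literature.}
The paper belongs to the literature on virtual implementation; see \citet{AM92a,AM92b} and \citet{SV05}. From Abreu and Matsushima we take the iterated refinement of partitions and the use of an unlikely choice to elicit preferences. The cost thresholds in the iteration and the veto hierarchy are new. The closest paper is \citet{PS25}, whose main results concern robust partial implementation. Our Lemma~\ref{l:pool} generalizes and sharpens their no-learning equilibrium (Proposition~2 in the arXiv version of their paper).

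Work on mechanism design with information acquisition mostly asks that the desired behavior be one equilibrium. Examples are \citet{BV02}, \citet{Ob08} and \citet{LPYZ22}. We use the standard tools of this literature and of peer prediction, namely side bets and quadratic scores \citep{CM88,MRZ05}. \citet{BC22} use bets and scoring rules for full implementation when agents know the state and hold uncertain evidence.

We also draw on unique implementation in teams. Securing incentives in sequence is the method of \citet{Wi04}, and \citet{HLR21} show the value of keeping the sequence private. \citet{Ma88} and \citet{AGH97} remove shirking equilibria with options that are attractive only to an agent who expects others to shirk; our veto is of this kind. \citet{Ra12} uses rare secret instructions to discipline monitors. \citet{ILZ26} combine sequential monitoring with rare confidential assignments, and Steps 2 and 3 of our main proof adapt their construction. All of these papers have a contractible performance signal. Here there is none, and agents care about the decision that their reports produce.

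\section{Model}

\subsection{Environment}

\paragraph{Agents and information.}
A planner chooses an alternative from a finite set $Y$ and makes transfers to agents $1,\dots,n$. A signal profile $s$ is drawn from a common prior $p$ on a finite set $S=\prod_iS_i$, and every $s_i\in S_i$ has positive probability. Agent $i$ observes $s_i$ only if she \emph{learns}, which is a covert action with cost $c_i>0$.

An \emph{outcome} is a pair $(x,t)\in\Delta(Y)\times\R^n$. It gives agent $i$ the payoff
\[
U_i((x,t),s)=u_i(x,s)+t_i,
\]
less $c_i$ if she learns, where $u_i$ is linear in the lottery $x$. Any further payoff-relevant state is integrated out. We fix $y_0\in Y$ and normalize $u_i(y_0,s)=0$, which affects no incentives. Let $\|u\|=\max_{i,y,s}|u_i(y,s)|$.

\paragraph{Mechanisms.}
A mechanism first draws an \emph{assignment} $r=(r_1,\dots,r_n)$ from a finite set, independently of $s$. Agent $i$ privately observes her \emph{role} $r_i$, decides whether to learn, and sends a message from a finite set that may depend on her role. Messages are simultaneous. The outcome is a function of the assignment and the messages. A mechanism \emph{without assignments} gives each agent a single role.

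A \emph{plan} for a role is either to stay ignorant and send a fixed message, or to learn and send a message that depends on the signal. We treat each role that has positive probability as a player, whose payoff is the agent's expected payoff given the role. This defines a finite game. An \emph{equilibrium} is a possibly mixed Nash equilibrium of this game. We allow domination by mixed plans, so IESDS deletes a plan exactly when it is not a best response to any \emph{conjecture}, that is, any distribution over the remaining plans of the other roles \citep{Pe84}.

\paragraph{Implementation.}
A social choice function is a map $f:S\to\Delta(Y)$. Only its values on the support of $p$ matter. A strategy profile is \emph{$\epsilon$-accurate} if the expected total variation distance between $f(s)$ and the lottery it induces at $s$ is at most $\epsilon$.

\begin{definition}
The function $f$ is \emph{virtually implementable} in equilibrium (in IESDS) if, for every $\epsilon>0$, there is a mechanism in which every equilibrium (every profile surviving IESDS) is $\epsilon$-accurate. It is virtually implementable \emph{with full learning} if, in addition, each such profile has all agents learn with probability at least $1-\epsilon$.
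\end{definition}

Equilibria use only surviving plans, so implementation in IESDS implies implementation in equilibrium.

\subsection{Discussion of Assumptions}

\paragraph{Assignments.}
An assignment tells an agent what job she has been given, but nothing about the signals. Allowing assignments strengthens our impossibility results. In the common-state model the positive result does not need them. We do not consider mechanisms in which one agent's report is disclosed before another agent learns.

\paragraph{Learning and transfers.}
Learning is a binary decision, as in \citet{PS25} and \citet{ILZ26}. Agents are risk neutral. Each mechanism has finitely many transfers, but their size may grow as $\epsilon$ falls.

\paragraph{Full learning.}
Our general result takes learning by all agents to be part of the planner's goal. We characterize implementation without this requirement in the common-state model, for generic priors, and under the condition of Corollary~\ref{c:linked}.

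\section{Implementable Social Choice Functions}

\subsection{Accessible Information}

Let $Z=(Z_1,\dots,Z_n)$ be a profile of partitions of the signal sets, and let $z_i$ denote the cell that contains $s_i$. Suppose that the planner already knows the cells $z_{-i}$. An \emph{act} for agent $i$ specifies, for each $z_{-i}$, a lottery and a transfer to $i$. We identify it with the vector $a$ whose coordinates are the transfers $t(z_{-i})$ and the probabilities $x(y\mid z_{-i})$ for $y\ne y_0$. At signal $s_i$ the act is worth $\ip{\phi_i(s_i)}{a}$, where $\phi_i(s_i)=(\beta_i(s_i),\gamma_i(s_i))$ has coordinates
\[
\beta_i(s_i)(z_{-i})=p(z_{-i}\mid s_i),\qquad
\gamma_i(s_i)(z_{-i},y)=\sum_{s_{-i}\in z_{-i}}p(s_{-i}\mid s_i)\,u_i(y,s).
\]
An ignorant agent evaluates acts by the mean $\bar\phi_i=(\bar\beta_i,\bar\gamma_i)=\E\phi_i(s_i)$. The largest value that the planner can give to agent $i$'s signal is
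\[
V_i(Z_{-i})=\sup_{\mathcal A}\Big\{\E\max_{a\in\mathcal A}\ip{\phi_i(s_i)}{a}-\max_{a\in\mathcal A}\ip{\bar\phi_i}{a}\Big\},
\]
where $\mathcal A$ ranges over finite menus of acts.

\begin{lemma}\label{l:value}
If $s_i$ and $z_{-i}$ are not independent, then $V_i(Z_{-i})=\infty$. If they are independent, then
\[
V_i(Z_{-i})=\E\max_{y\in Y}\Big\{\E[u_i(y,s)\mid s_i,z_{-i}]-\E[u_i(y,s)\mid z_{-i}]\Big\}.
\]
\end{lemma}

In the first case the planner can offer arbitrarily large bets. In the second, the best she can do is to sell the decision, pricing each alternative so that an ignorant agent is indifferent among them. When the other partitions are trivial, the value is
\begin{equation}\label{e:V0}
V_i^0=\E\max_{y\in Y}\big\{\E[u_i(y,s)\mid s_i]-\E[u_i(y,s)]\big\}.
\end{equation}
We call agent $i$ an \emph{anchor} if $c_i<V_i^0$.

Define $\Psi_i(Z)$ to be the partition of $S_i$ into the level sets of $\phi_i$ if $V_i(Z_{-i})>c_i$, and the trivial partition otherwise. Refining $Z_{-i}$ enlarges the set of acts, so it weakly raises $V_i$ and weakly refines the level sets. Hence the sequence that starts from the trivial profile $Z^0$ and sets $Z^\ell=\Psi(Z^{\ell-1})$ becomes finer until it reaches a fixed point $Z^*$. We call $Z^*$ the \emph{accessible partitions}.

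Agent $i$ is \emph{active} if $Z_i^*$ is nontrivial. Since $c_i>0$, this is equivalent to $V_i(Z^*_{-i})>c_i$. If all costs are small enough, the thresholds do not bind and $Z^*$ is the partition of \citet{AM92b}.

\begin{lemma}\label{l:pool}
Every mechanism has an equilibrium in which inactive agents never learn and the messages of active agents depend on their signals only through their cells in $Z^*$.
\end{lemma}

In particular, without an anchor only constant functions are virtually implementable.

\subsection{A Two-Agent Example}

Two agents decide whether to build a project. Agent $i$ values it at $s_i-3/4$, where the signals are independent and uniform on $\{-1,0,1\}$. Each has cost $c<1/36$. It is efficient for both to learn and to build only if $s_1=s_2=1$, which yields a surplus of $1/18-2c$.

\paragraph{The Groves mechanism has a bad equilibrium.}
Under Groves transfers, learning is worth $1/18$ if the other agent learns. It is worth nothing if the other agent stays ignorant and reports $0$. Ignorance is therefore an equilibrium. It is also hard to detect, since an ignorant agent has the same preferences as an informed agent with signal $0$.

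\paragraph{Selling the decision secures one agent.}
Suppose that agent 1 alone decides, and receives $3/4$ if she builds. Her signal is then worth $V_1^0=1/3$, so she learns. But the decision ignores agent 2. Making this offer only rarely does not help, unless agent 1 knows when it is made, and then she learns only on those occasions.

\paragraph{A veto connects the two.}
Give agent 2 a private number $k$, uniform on $\{1,\dots,K\}$. Agent 1 names a cutoff $\kappa$. If $k>\kappa$, she vetoes agent 2 and decides alone on the terms above. Otherwise the Groves mechanism is used. If $k<\kappa$, agent 1 also makes a large bet that agent 2 has learned and is truthful. To settle the bet, the planner uses an unlikely side choice that reveals agent 2's current preferences. An informed agent reveals signal $1$ a third of the time, and an ignorant agent never does.

Agent 1 now learns under any conjecture. Above her cutoff, her signal is worth $1/3$. Below it she must be nearly sure of agent 2, or she would not have bet, so her signal is worth about $1/18$. The cutoff itself has probability only $1/K$. Next, agent 2 with number $1$ is never vetoed and faces an informed partner, so she learns. Agent 1 then finds it profitable to bet on number $1$, so $\kappa\ge2$. This secures number $2$, and so on. In the end $\kappa=K$ and the veto is never used.

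\subsection{Implementation in the General Case}

A \emph{rule} $F$ assigns an outcome to each $z\in\prod_iZ_i^*$. It \emph{realizes} $f$ if its lottery at $z$ equals $f(s)$ whenever $s\in z$ and $p(s)>0$. It is \emph{incentive compatible} if, for all $i$, $s_i$ and $z_i'\in Z_i^*$,
\begin{align}
\E[U_i(F(z_i,z_{-i}),s)\mid s_i]&\ \ge\ \E[U_i(F(z_i',z_{-i}),s)\mid s_i],\tag{T}\label{T}\\
\E[U_i(F(z_i,z_{-i}),s)]-c_i&\ \ge\ \E[U_i(F(z_i',z_{-i}),s)].\tag{L}\label{L}
\end{align}
These are the usual constraints for truth-telling and for learning, on the accessible partitions. Whether some incentive compatible rule realizes $f$ is a linear feasibility problem.

\begin{proposition}\label{p:main}
The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is virtually implementable with full learning in IESDS;
\item[(b)] $f$ is virtually implementable with full learning in equilibrium;
\item[(c)] some incentive compatible rule on $Z^*$ realizes $f$.
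\end{enumerate}
Under (c), for every $\epsilon>0$ there is a mechanism in which a single profile survives IESDS. In that profile, on a set of assignments with probability at least $1-\epsilon$, all agents learn and the lottery is exactly $f(s)$.
\end{proposition}

Necessity follows from Lemma~\ref{l:pool}. The mechanism for sufficiency has two parts. The first is a chain of rare monitoring roles that retraces the sequence $Z^1,Z^2,\dots$. Each monitor is almost sure that she has been offered a menu of her own, so she learns even though her role is rare. The last monitors audit the regular roles and thereby elicit their preferences.

The second part is the veto hierarchy. We rank agents by the round in which they become active. Each agent then has a fallback menu that makes her learn and uses only the reports of her superiors. The regular roles form a tree in which every agent knows her superiors' roles but not her subordinates'. IESDS moves through the tree depth first. At any point, all but one of an agent's branches are either secured or open to her veto, and the remaining branch is too unlikely to affect her decision to learn.

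Adding a role-dependent constant to an agent's transfer changes no incentives. The planner can thus set every role's expected payoff to any participation level and collect the remaining surplus.

The requirement of full learning can be dropped when bets are available. Call agent $i$ \emph{linked} if $s_i$ is not independent of the cells $z_{-i}$ of $Z^*$.

\begin{corollary}\label{c:linked}
Suppose that every active agent is linked. Then $f$ is virtually implementable, in equilibrium or in IESDS, if and only if it is realized by a rule on $Z^*$ that satisfies \eqref{T}.
\end{corollary}

\section{Applications}

\subsection{Learning a Common State}

Let $n\ge2$, and suppose that every signal equals a state $\theta$ with a full-support prior. For $n=2$ this is the model of \citet{PS25} with positive costs. Write $\bar u_i(y)=\E u_i(y,\theta)$, so that
\[
V_i^0=\E\max_{y\in Y}\{u_i(y,\theta)-\bar u_i(y)\}.
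\]
Let $P$ be the partition in which $\theta$ and $\theta'$ share a cell when $u_i(\cdot,\theta)=u_i(\cdot,\theta')$ for all $i$. Given our normalization, this means that all agents have the same preferences over lotteries and money in the two states.

\begin{proposition}\label{p:common}
A nonconstant $f$ is virtually implementable, in equilibrium or in IESDS, if and only if $c_i<V_i^0$ for some agent $i$ and $f$ is constant on the cells of $P$. In that case, mechanisms without assignments suffice.
\end{proposition}

The result places no restriction on how $f$ relates to the anchor's preferences, and none on the other agents' costs. For example, let guilt and innocence be equally likely. Suppose that agent 1 gains $1$ from convicting the guilty and loses $1$ from convicting the innocent, while agent 2 is indifferent. If $c_1<1/2$, every function is virtually implementable, including the one that agent 1 likes least. If $c_1\ge1/2$, no nonconstant function is.

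\subsection{Correlated Signals}

The same dichotomy holds for almost every prior.

\begin{corollary}\label{c:generic}
Let $n\ge2$ and $|S_i|\ge2$ for all $i$. For every full-support prior outside a set of Lebesgue measure zero, and for all payoffs and costs, the following holds. If there is an anchor, every $f$ is virtually implementable with full learning in IESDS. Otherwise only constant functions are virtually implementable in equilibrium.
\end{corollary}

\subsection{Independent Private Values}

Suppose that signals are independent and that $u_i$ depends on $s$ only through $s_i$. If the agents in a set $D$ learn, the maximal gross surplus is
\[
W(D)=\E\max_{y\in Y}\Big\{\sum_{i\in D}u_i(y,s_i)+\sum_{i\notin D}\E u_i(y,s_i)\Big\}.
\]
The first best is $W^*=\max_D\{W(D)-\sum_{i\in D}c_i\}$. \citet{BV02} show that it is attained in an equilibrium of the Vickrey--Clarke--Groves mechanism. Our example shows that other equilibria may forgo all of the gains from learning.

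\begin{corollary}\label{c:private}
For every $\epsilon>0$, there is a mechanism in which a single profile survives IESDS and its expected net surplus is at least $W^*-\epsilon$.
\end{corollary}

\subsection{Perturbed Preferences}

\citet{PS25} also allow the planner to be unsure about preferences. In a \emph{$\xi$-perturbation}, agents have countably many types, drawn from a common prior independently of signals and assignments. With probability at least $1-\xi$, every agent is \emph{normal}: she knows that her payoffs and cost are as in our model. Other types have arbitrary payoffs and costs. A standard argument in the spirit of \citet{KM97} extends our positive results to this setting.

\begin{corollary}\label{c:robust}
Fix a mechanism and $\epsilon>0$. There is $\xi>0$ such that, in every equilibrium of every $\xi$-perturbation, with probability at least $1-\epsilon$ all roles use plans that survive IESDS in the unperturbed game.
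\end{corollary}

\section{Conclusion}

Learning costs restrict full implementation in two ways. They add the constraint \eqref{L} to incentive compatibility, and they add a threshold to each step of the Abreu--Matsushima iteration. When all agents are to learn, there is no further restriction. The coordination problem among the learners can always be resolved by a confidential hierarchy of vetoes that are never exercised.

Two questions remain. We have not characterized implementation without full learning when some active agent is unlinked. Such an agent may be needed to start the hierarchy and yet be meant to stay ignorant. We also do not treat a choice among several experiments, where an agent may need to be secured in stages and so would occupy several places in the hierarchy.

\appendix
\section{Appendix: Omitted Proofs}

\subsection{Proof of Lemma \ref{l:value} and Two Menus}

Fix $i$ and $Z_{-i}$. For a distribution $\beta'$ over the cells $z_{-i}$, the \emph{quadratic score} $Q(\beta')$ is the transfer schedule $2\beta'(z_{-i})-|\beta'|^2$, where $|\cdot|$ is the Euclidean norm. Under belief $\beta$, its expected value is
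\begin{equation}\label{e:score}
|\beta|^2-|\beta-\beta'|^2.
\end{equation}

Suppose that $s_i$ and $z_{-i}$ are not independent. Consider the acts with lottery $y_0$ and transfers $BQ(\beta_i(s_i'))$, for $s_i'\in S_i$. By \eqref{e:score}, learning is worth at least $B\,\E|\beta_i-\bar\beta_i|^2$, which is unbounded in $B$.

Suppose that they are independent. Let $d(y,s_i,z_{-i})$ be the expression in braces in the lemma. Transfers have the same value at every signal, so every act satisfies
\[
\ip{\phi_i(s_i)-\bar\phi_i}{a}=\sum_{z_{-i}}p(z_{-i})\sum_yx(y\mid z_{-i})\,d(y,s_i,z_{-i})\le\sum_{z_{-i}}p(z_{-i})\max_yd(y,s_i,z_{-i}).
\]
This gives the upper bound. It is attained by the menu of all maps from cells $z_{-i}$ to $Y$, each combined with the constant transfer that makes $\ip{\bar\phi_i}{a}=0$. \qed

\medskip
Let $\mathcal E_i=\{\phi_i(s_i):s_i\in S_i\}\cup\{\bar\phi_i\}$. For $e\in\mathcal E_i$, let $\beta_e$ denote its belief component.

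\begin{lemma}\label{l:menus}
Fix $i$ and $Z_{-i}$.
\begin{enumerate}
\item[(i)] For each $B\ge0$ there are acts $H(e)$, $e\in\mathcal E_i$, such that $e$ is the unique maximizer of $\ip{e}{H(\cdot)}$, and learning is worth at least $B\,\E|\beta_i-\bar\beta_i|^2$ under this menu.
\item[(ii)] If $V_i(Z_{-i})>c_i$, there are acts $G(\zeta)$, $\zeta\in\Psi_i(Z)$, such that reporting the true cell is strictly optimal at every signal, and learning followed by a true report gains strictly more than $c_i$ over any constant report.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_0$ be the uniform lottery with no transfer, and let $\mathbf 1$ be the vector that adds one unit of money for sure. Set
\[
H(e)=a_0+2\delta e-\delta|e|^2\mathbf 1+BQ(\beta_e),
\]
with $\delta>0$ small enough that the lottery coordinates are feasible. For $\phi=(\beta,\gamma)\in\mathcal E_i$,
\[
\ip{\phi}{H(e)}=\ip{\phi}{a_0}+\delta|\phi|^2+B|\beta|^2-\delta|\phi-e|^2-B|\beta-\beta_e|^2.
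\]
The unique maximizer is $e=\phi$, and learning is worth $\delta\,\E|\phi_i-\bar\phi_i|^2+B\,\E|\beta_i-\bar\beta_i|^2$.

For (ii), take a menu under which learning is worth more than $c_i$, and let $a(\zeta)$ be a best act in it at the signals in $\zeta$. Let $G(\zeta)$ mix $a(\zeta)$ with a small weight on $H(\phi_i(\zeta))$. Truth-telling becomes strict, and the gain from learning remains above $c_i$.
\end{proof}

We call $H$ a \emph{revealing menu} and $G$ a \emph{strict menu}.

\subsection{Proof of Lemma \ref{l:pool}}

Restrict the roles of inactive agents to plans that do not learn. Restrict the roles of an active agent $i$ to plans whose message depends on $s_i$ only through $z_i\in Z_i^*$, whether or not they learn. The restricted game is finite, so it has an equilibrium $\sigma$.

Fix a role of agent $i$. Under $\sigma$, the others' messages depend on $s$ only through $z_{-i}$. After averaging over their roles and plans, each message of agent $i$ therefore yields an act on $Z^*_{-i}$. If $i$ is inactive, learning is worth at most $V_i(Z^*_{-i})\le c_i$, so some plan that does not learn is optimal. If $i$ is active, $\phi_i$ is constant on the cells of $Z_i^*=\Psi_i(Z^*)$, so the best message can be chosen to be constant on them. In both cases the restriction does not bind, and $\sigma$ is an equilibrium of the mechanism. \qed

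\subsection{Proof of Proposition \ref{p:main}}

We already know that (a) implies (b). Step 1 shows that (b) implies (c). Step 2 constructs a mechanism from (c). Steps 3 and 4 secure the monitors and the audits, Steps 5 and 6 analyze the veto, and Step 7 completes the elimination.

\medskip\noindent\textbf{Step 1: Necessity.}
Fix $\epsilon$, a mechanism as in (b), and the equilibrium $\sigma$ of Lemma~\ref{l:pool}. Let $F^\sigma(z)$ be the average outcome, over assignments and plans, when each agent who learns acts on the cell $z_i$. Let $q_i\ge1-\epsilon$ be the probability that agent $i$ learns.

Agent $i$ could follow $\sigma$, except that on seeing $s_i$ she acts as if her cell were $z_i'$. This deviation is unprofitable, so $F^\sigma$ satisfies \eqref{T}. She could also never learn and always act as if her cell were $z_i'$. This deviation saves $q_ic_i$, so $F^\sigma$ satisfies \eqref{L} with $q_ic_i$ in place of $c_i$.

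Consider the set of pairs $(x,q)$, where $x$ is the lottery part of a rule, for which some transfers satisfy these inequalities. It is the projection of a polyhedron and is therefore closed. Let $\epsilon\to0$ along a sequence on which the lottery parts converge. The limit realizes $f$ and has $q_i=1$ for all $i$, which gives (c).

\medskip\noindent\textbf{Step 2: The mechanism.}
Let $F$ be as in (c). If $Z_i^*$ were trivial, \eqref{L} would fail, so every agent is active. Choose $L\ge1$ with $Z^L=Z^*$. Let $\ell_i$ be the first $\ell$ at which $Z_i^\ell$ is nontrivial, and label the agents so that $\ell_1\le\dots\le\ell_n$. Agents $j<i$ are the \emph{superiors} of $i$, and agents $j>i$ are her \emph{subordinates}.

\emph{Menus.} For $\ell_i\le\ell\le L+1$, let $G_i^\ell$ be a strict menu of acts on $Z_{-i}^{\ell-1}$. It is indexed by $Z_i^\ell$. From now on, $\phi_i$, $\mathcal E_i$ and the revealing menu $H_i$ refer to $Z^*_{-i}$. Whenever a menu for agent $i$ is used, it makes no transfer to anyone else.

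The partition $Z_j^{\ell_i-1}$ is trivial for every $j\ge i$. Hence $G_i^{\ell_i}$ depends only on the report of agent $i$ and the cells of her superiors. Because $Z^*$ refines the earlier partitions, $G_i^{\ell_i}$ defines a \emph{fallback rule} $D_i(z_1,\dots,z_i)$ on $Z^*$. This rule satisfies \eqref{T} and \eqref{L} for agent $i$. Let $C$ bound the absolute payoff of every agent from every outcome of $F,D_1,\dots,D_n$.

\emph{Roles.} A \emph{monitor} role $(i,\ell)$, for $0\le\ell\le L$, reports a cell of $Z_i^\ell$. A \emph{regular} role of agent $i$ is an address $(k_2,\dots,k_i)\in\{1,\dots,K\}^{i-1}$. Agent 1 has the empty address. The regular roles form a tree, in which the children of an address are its $K$ extensions by one entry. A regular role of agent $i$ sends
\begin{itemize}
\item a \emph{declaration} $e_i\in\mathcal E_i$,
\item a \emph{report} $m_i\in Z_i^*$, and
\item if $i<n$, a \emph{cutoff} $\kappa_i\in\{1,\dots,K\}$.
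\end{itemize}
Her \emph{target plan} is to learn and send $e_i=\phi_i(s_i)$, $m_i=z_i$ and $\kappa_i=K$.

\emph{Assignments and outcomes.} There are three kinds of assignment.
\begin{enumerate}
\item \emph{Monitoring.} For each $i$ and $\ell_i\le\ell\le L$, with probability $\rho^\ell$, agent $i$ has role $(i,\ell)$ and each $j\ne i$ has role $(j,\ell-1)$. The outcome is given by $G_i^\ell$ at the reported cells.
\item \emph{Audit.} For each $i$, with probability $\rho^{L+1}$, agent $i$ has a uniformly drawn regular role and each $j\ne i$ has role $(j,L)$. The outcome is $(1-\omega)G_i^{L+1}(m_i)+\omega H_i(e_i)$, evaluated at the monitors' reports.
\item \emph{Regular.} With the remaining probability $\pi_0$, an address $(k_2,\dots,k_n)$ is drawn uniformly, and agent $i$ has role $(k_2,\dots,k_i)$. Agent $i<n$ \emph{vetoes} if $k_{i+1}>\kappa_i$. If nobody vetoes, the outcome is $F(m)$. Otherwise it is $D_i(m_1,\dots,m_i)$ for the smallest $i$ who vetoes.
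\end{enumerate}

\emph{Bets.} In a regular assignment, whether or not anyone vetoes, agent $i<n$ also receives
\begin{equation}\label{e:bet}
b\Big(\eta-\sum_{j>i}X_j\Big)\quad\text{if }k_{i+1}<\kappa_i.
\end{equation}
To define $X_j$, choose a cell $z_j^\circ\in Z_j^*$ with $\phi_j(z_j^\circ)\ne\bar\phi_j$. One exists because $\phi_j$ is not constant. Set
\[
X_j=\ind\{e_j\ne\phi_j(m_j)\}+\ind\{\kappa_j<K\}+\ind\{j\text{ is unlinked}\}\Big(1-\frac{\ind\{e_j=\phi_j(z_j^\circ)\}}{p(z_j^\circ)}\Big),
\]
omitting the second term for $j=n$.

\emph{Parameters.} We choose them in the following order.
\begin{enumerate}
\item Choose $\omega\in(0,1)$ and $\mu>0$ so that, in each $G_i^\ell$ with $\ell\le L$ and in each $(1-\omega)G_i^{L+1}$, a false report loses at least $\mu$ at every signal, and learning gains at least $c_i+\mu$ over any constant report.
\item Choose $\rho>0$ so that $\pi_0\ge\max\{1-\epsilon,1/2\}$ and $n\rho\,(2\|u\|+\max_ic_i)<\mu$. Every regular role then assigns probability $\alpha=\rho^{L+1}/(\rho^{L+1}+\pi_0)$ to an audit, whatever $K$ is.
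\item Choose $B$ in the revealing menus so that $\alpha\omega B\,\E|\beta_i-\bar\beta_i|^2>c_i$ for every linked agent $i$.
\item Choose $\eta>0$ and $K$ so that $\Delta=2\eta+1/K$ satisfies $4C\Delta<\alpha\mu$. Then choose $b$ so that $b\eta>2C$.
\end{enumerate}

\medskip\noindent\textbf{Step 3: Monitors learn and report truthfully.}
A role with a single message does not learn, and its report is trivially true. Consider a role $(i,\ell)$ with $\ell\ge\ell_i$, and suppose that the monitors of level $\ell-1$ are truthful. The role occurs in its own monitoring assignment, which has probability $\rho^\ell$. Its other assignments have total probability at most $n\rho^{\ell+1}$, and in them it receives no transfer.

Weight payoffs by these probabilities. Replacing an ignorant plan by learning and truth-telling gains at least
\[
\rho^\ell\mu-n\rho^{\ell+1}(2\|u\|+c_i)>0.
\]
Correcting a false report at $s_i$ gains at least $p(s_i)(\rho^\ell\mu-2n\rho^{\ell+1}\|u\|)>0$. By induction on $\ell$, every monitor is left with one plan, and her report is true.

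\medskip\noindent\textbf{Step 4: Declarations are truthful, and the scores detect errors.}
The declaration of a regular role affects her own payoff only through $H_i$ in an audit. By Step 3 and Lemma~\ref{l:menus}, she declares $\phi_i(s_i)$ if she learns and $\bar\phi_i$ if she does not.

If agent $i$ is linked, an ignorant plan is dominated by the plan that learns, declares truthfully, and keeps the same report and cutoff. This follows from the choice of $B$. So the regular roles of linked agents learn.

If agent $j$ is unlinked, then $z_j$ is independent of $s_i$ for every $i\neq j$. Indeed, $\beta_i$ is constant on the cells of $Z_i^*$, so $p(z_j\mid s_i)=p(z_j\mid z_i)=p(z_j)$. Thus, whether or not $i$ observes $s_i$, she expects the last term of $X_j$ to be $0$ if $j$ learns and $1$ if $j$ does not.

Say that a regular agent $j$ \emph{errs} if she does not learn, if $m_j\ne z_j$, or if $\kappa_j<K$. If $j$ learns, the first term of $X_j$ equals $\ind\{m_j\ne z_j\}$, because distinct cells have distinct vectors $\phi_j$. Hence, for every remaining plan of $j$, and conditional on the assignment and on the signal of any $i\ne j$ or on no signal,
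\begin{equation}\label{e:detect}
\E X_j\ge\Pr(j\text{ errs}),\qquad\text{and }\E X_j=0\text{ under the target plan.}
\end{equation}

\medskip\noindent\textbf{Step 5: Optimal cutoffs.}
Fix a regular role of agent $i<n$, a conjecture over the remaining plans, and a best response. Condition on the assignment being regular. If the best response learns, condition also on a signal $s_i$. Let $\kappa$ be the chosen cutoff, and let $x_k$ be the expectation of $\sum_{j>i}X_j$ given $k_{i+1}=k$. The cutoff matters only in regular assignments, and the bet \eqref{e:bet} is worth $(b/K)\sum_{k<\kappa}(\eta-x_k)$.

Switching to cutoff $1$ cancels the bet and changes the rest of the payoff by at most $2C$. Optimality therefore gives $K^{-1}\sum_{k<\kappa}x_k\le\eta+2C/b<2\eta$. By \eqref{e:detect},
\begin{equation}\label{e:few}
\Pr(k_{i+1}<\kappa\text{ and some subordinate errs})\le2\eta.
\end{equation}

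Next, suppose that $\kappa<K$ and $x_\kappa=0$. Raising the cutoff by one adds $b\eta/K$ to the bet. It changes the rest of the outcome only if $k_{i+1}=\kappa+1$, at an expected loss of at most $2C/K$. Since $b\eta>2C$, this is profitable. Therefore, for $h<K$,
\begin{equation}\label{e:rise}
x_1=\dots=x_h=0\quad\Longrightarrow\quad\kappa\ge h+1.
\end{equation}

\medskip\noindent\textbf{Step 6: A role that is not vetoed learns and reports truthfully.}
Call a regular role of agent $i$ \emph{cleared} if every remaining plan of each of its ancestors learns, reports truthfully, and at no signal vetoes this role's address. We show that every best response of a cleared role learns and reports truthfully.

Fix a conjecture and a best response, and condition as in Step 5. Hold the declaration and the cutoff $\kappa$ fixed, which fixes the bet and the payoff from $H_i$. Compare the outcome of a regular assignment with the following \emph{benchmark}:
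\[
D_i(z_1,\dots,z_{i-1},m_i)\ \text{ if }k_{i+1}>\kappa,\qquad F(m_i,z_{-i})\ \text{ otherwise.}
\]
For $i=n$, the benchmark is $F(m_n,z_{-n})$, and it coincides with the actual outcome. For $i<n$, the two can differ only if $k_{i+1}=\kappa$, or if $k_{i+1}<\kappa$ and a subordinate errs. This event does not depend on $m_i$, and by \eqref{e:few} its probability is at most $\Delta$. For any reporting strategy, the actual and benchmark payoffs thus differ by at most $2C\Delta$.

Since $k_{i+1}$ is independent of $s$, the benchmark is a fixed mixture of $F$ and $D_i$. It therefore satisfies \eqref{T} and \eqref{L} for agent $i$.

Suppose that the best response learns and misreports at $s_i$. Correcting the report gains at least $\mu$ in an audit and loses at most $4C\Delta$ in a regular assignment. The total gain is at least $\alpha\mu-4C\Delta>0$, a contradiction.

Suppose that the best response does not learn. Learning and reporting truthfully, with the same declaration and cutoff, gains at least
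\[
\alpha(c_i+\mu)+(1-\alpha)(c_i-4C\Delta)-c_i\ \ge\ \alpha\mu-4C\Delta>0,
\]
again a contradiction.

\medskip\noindent\textbf{Step 7: Elimination along the tree.}
We claim that once a role $v$ is cleared, finitely many further rounds leave $v$ and all its descendants with only their target plans. We argue by induction from the leaves. For a role of agent $n$, the claim follows from Steps 4 and 6.

Let $v$ be a cleared role of agent $i<n$. By Step 6, one more round leaves her only with plans that learn and report truthfully. Suppose that, for some $h\in\{0,\dots,K-1\}$, her first $h$ children and their descendants have only their target plans. By \eqref{e:detect}, $x_1=\dots=x_h=0$ under every conjecture and at every signal. By \eqref{e:rise}, one more round leaves $v$ only with cutoffs of at least $h+1$. Child $h+1$ is then cleared, and the induction hypothesis applies to it. Letting $h$ run from $0$ to $K-1$ settles every child and gives $\kappa=K$. This proves the claim.

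The root has no ancestors and is therefore cleared. Hence a single profile survives. In every regular assignment, all agents learn, nobody vetoes, and the lottery is $f(s)$. Since $\pi_0\ge1-\epsilon$, this proves (a) and the last statement of the proposition. \qed

\subsection{Proof of Corollary \ref{c:linked}}

Necessity follows from Step 1 above, using only the inequalities \eqref{T}.

For sufficiency, if no agent is active, then $f$ is constant. Otherwise, give each inactive agent a single message and integrate out her signal. Her partition is trivial in every round, so the accessible partitions of the other agents do not change. Add $BQ(\beta_i(z_i))$ to the transfer of each active agent who reports $z_i$. This preserves \eqref{T}. Under the original rule, \eqref{T} makes the gain from learning nonnegative. By \eqref{e:score}, the new transfer raises that gain by at least $B\,\E|\beta_i-\bar\beta_i|^2$, which exceeds $c_i$ for large $B$ because $i$ is linked. Now apply Proposition~\ref{p:main} to the active agents. \qed

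\subsection{Proof of Proposition \ref{p:common}}

\noindent\textbf{Step 1: Necessity.}
By Lemma~\ref{l:pool}, a virtually implementable $f$ depends on $\theta$ only through the cells of $Z^*$. Without an anchor, $Z^*$ is trivial and $f$ is constant. Moreover, if $P$ refines every $Z_j$, then $\phi_i(\theta)$ is constant on the cells of $P$, so $P$ refines $\Psi_i(Z)$. By induction $P$ refines every $Z_i^*$, and $f$ is constant on the cells of $P$.

\medskip\noindent\textbf{Step 2: A mechanism without assignments.}
Let agent 1 be an anchor. In this proof, $\phi_i$, $\mathcal E_i$ and $H_i$ refer to trivial partitions of the other agents. Thus $\phi_i(\theta)$ records $u_i(\cdot,\theta)$, and a cell of $P$ is identified by the vectors $\phi_1,\dots,\phi_n$.

Let $A=\mathcal E_1\setminus\{\bar\phi_1\}$, and for $a\in A$ let $E_a=\{\theta:\phi_1(\theta)=a\}$. Since $\phi_1$ is not constant, $A$ is nonempty and $p^*=\max_ap(E_a)<1$. Fix $\lambda\in(p^*,1)$. Take $\epsilon,\nu>0$ small enough that $(1-\epsilon)(V_1^0-\nu)>c_1$.

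Every agent $i$ sends a declaration $e_i\in\mathcal E_i$. Every agent $j\ne1$ also sends a \emph{guess} $a_j\in\mathcal E_1$, and we say that she \emph{abstains} if $a_j=\bar\phi_1$. Agent 1 also sends a report $m\in P$, a \emph{choice} in $Y\cup\{\text{pass}\}$, and a set $J\subseteq A$ of \emph{wagers}.

With weight $\epsilon/n$ for each $i$, the outcome is $H_i(e_i)$. With weight $1-\epsilon$, it is determined as follows.
\begin{itemize}
\item If agent 2 does not abstain, the lottery is $f(m)$.
\item If agent 2 abstains and agent 1 chooses $y$, then $y$ is selected and agent 1 pays $\bar u_1(y)$.
\item If agent 2 abstains and agent 1 passes, the lottery is $f(m)$ and agent 1 pays $\bar u_1(f(m))-\nu$.
\end{itemize}
There are three further transfers. An agent $j\ne1$ who does not abstain receives $b(\ind\{a_j=e_1\}-\lambda)$. Agent 1 receives $b'\sum_{a\in J}(\ind\{a_2=a\}-\eta)$. Agent 1 is also fined $b'$ unless $\phi_1(m)=a_2$ and $\phi_j(m)=e_j$ for all $j\ne1$.

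Choose $\eta>0$, and then $b$ and $b'$, so that for all $j\neq1$,
\begin{gather*}
(1-\epsilon)(V_1^0-\nu)-(4\|u\|+\nu)\,\eta|A|>c_1,\\
b(\lambda-p^*)>2\|u\|,\qquad \big(b(1-\lambda)-2\|u\|\big)\sum_{a\in A}p(E_a)>c_j,\\
b'\eta(1-p^*)>c_1,\qquad b'>4\|u\|.
\end{gather*}

\medskip\noindent\textbf{Step 3: Elimination.}

\emph{Round 1.} A declaration affects the sender's payoff only through $H_i$. So $e_i=\phi_i(\theta)$ if agent $i$ learns, and $e_i=\bar\phi_i$ otherwise. In particular, $e_1=a\in A$ only if $\theta\in E_a$.

\emph{Round 2.} Apart from her bet, the guess of agent $j\ne1$ affects her payoff by at most $2\|u\|$. If she is ignorant, or knows that $\theta\notin E_a$, then guessing $a\in A$ loses at least $b(\lambda-p^*)>2\|u\|$ on the bet. Hence she guesses $a\in A$ only if she has learned that $\theta\in E_a$.

\emph{Round 3.} We show that agent 1 learns. Fix a conjecture and an ignorant plan, and let $x_a=\Pr(a_2=a)$.

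Suppose first that $x_a\ge\eta$ for some $a\in A$. The ignorant plan earns at most $b'(x_a-\eta)$ from wager $a$. By learning and making this wager exactly when $\theta\in E_a$, agent 1 earns $b'(x_a-\eta p(E_a))$, by Round 2. With her other messages unchanged, she gains at least $b'\eta(1-p^*)>c_1$.

Suppose instead that $x_a<\eta$ for all $a\in A$. Then agent 2 abstains with probability at least $1-\eta|A|$. Let agent 1 learn and choose a maximizer of $u_1(y,\theta)-\bar u_1(y)$, leaving her other messages unchanged. Let $d(\theta)$ be the resulting change in her payoff in the part with weight $1-\epsilon$, when agent 2 abstains. Any constant choice is worth at most $\nu$ on average, so $\E d\ge V_1^0-\nu$. Also $|d|\le4\|u\|+\nu$. Her gain is therefore at least $(1-\epsilon)(V_1^0-\nu)-(4\|u\|+\nu)\eta|A|>c_1$.

\emph{Round 4.} Now $e_1=\phi_1(\theta)$ for sure. An informed agent $j\ne1$ gains at least $b(1-\lambda)-2\|u\|>0$ by guessing $a$ on $E_a$ rather than abstaining. An ignorant agent abstains, by Round 2. By the choice of $b$, every $j\ne1$ learns. She sends $a_j=\phi_1(\theta)$ and $e_j=\phi_j(\theta)$.

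\emph{Round 5.} The true cell of $P$ is now the only report that avoids the fine. The report affects the rest of agent 1's payoff by at most $4\|u\|<b'$, so she reports truthfully. Agent 2 abstains only when $u_1(\cdot,\theta)=\bar u_1$. In those states every choice $y$ is worth $0$ and passing is worth $\nu$, so agent 1 passes.

In every surviving profile, the lottery therefore puts weight at least $1-\epsilon$ on $f(\theta)$ in every state. \qed

\subsection{Proof of Corollary \ref{c:generic}}

Suppose that $p(E\mid s_i)\ne p(E\mid s_i')$ for all $i\ne j$, all $s_i\ne s_i'$, and all nonempty $E\subsetneq S_j$. This fails only on the zero sets of finitely many nonzero polynomials in $p$.

If there is no anchor, Lemma~\ref{l:pool} gives the claim. If agent $i$ is an anchor, then $Z_i^1$ is nontrivial. Each $j\ne i$ has distinct beliefs about its cells at distinct signals, so $Z_j^2$ is the discrete partition, by Lemma~\ref{l:value}. In the same way, $Z_i^3$ is discrete. Combine any $f$ with the transfers $BQ(\beta_j(s_j))$ for all agents $j$. Since beliefs are distinct, \eqref{e:score} shows that \eqref{T} and \eqref{L} hold for large $B$. Proposition~\ref{p:main} applies. \qed

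\subsection{Proof of Corollary \ref{c:private}}

Let $D$ be minimal under inclusion among the sets that attain $W^*$. If $D$ is empty, a constant mechanism suffices. Otherwise, $W(D)-W(D\setminus\{i\})>c_i$ for each $i\in D$. A difference of maxima is at most the maximum of the difference, so
\[
V_i^0=\E\max_y\{u_i(y,s_i)-\E u_i(y,s_i)\}\ \ge\ W(D)-W(D\setminus\{i\})>c_i.
\]
Give each agent outside $D$ a single message, and consider the environment with agents $D$. Every agent in it is an anchor, so her cell in $Z^*$ determines $u_i(\cdot,s_i)$.

Let $F$ select the first maximizer, in a fixed order on $Y$, of the sum that defines $W(D)$. Let it pay each $i\in D$ the other terms of that sum. An agent who faces truthful opponents then receives the gross surplus, which gives \eqref{T}. By independence, a constant report yields at most $W(D\setminus\{i\})$, which gives \eqref{L}.

Proposition~\ref{p:main} provides a mechanism whose unique surviving profile is first best on a set of assignments with probability arbitrarily close to one. On the other assignments, the surplus is bounded below by $-n\|u\|-\sum_ic_i$, because transfers do not enter it. \qed

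\subsection{Proof of Corollary \ref{c:robust}}

The unperturbed game is finite. Hence there is $\delta>0$ such that a plan deleted in a given round is a best response only to conjectures that put probability at least $\delta$ on some role using a plan deleted earlier.

Fix an equilibrium of a $\xi$-perturbation, and draw the types and a plan for every role. Let $\chi_k$ be the probability that some role draws a plan deleted in the first $k$ rounds, so that $\chi_0=0$. A normal type uses such a plan only if she assigns probability at least $\delta$ to the event that defines $\chi_{k-1}$. By Markov's inequality, the types of a given agent who hold such a belief have probability at most $\chi_{k-1}/\delta$. Therefore
\[
\chi_k\le\xi+n\chi_{k-1}/\delta.
\]
The elimination ends after a fixed number of rounds, so the final $\chi_k$ is at most a constant multiple of $\xi$. \qed

\end{document}
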